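# Competing with All Calibration Weights under Unknown Temporal Drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prediction sets for drifting data are calibrated on weighted past scores. Good weights depend on trends and seasons that are rarely known, and adaptive guarantees have so far centered on rolling windows. We prove that one can compete with all weights at once. At a fixed time, choosing from the whole simplex costs a factor $\sqrt{\log t}$ in the stochastic part of the training-conditional coverage error, and this factor is optimal. The result extends to signed weights, dependent data, retrained models, and weights learned from the calibration data. It yields one procedure that is nearly minimax for every convex, time-invariant drift model that tolerates misspecification. We also give a polynomial-time online algorithm that competes with all weights on every time interval, at a polylogarithmic price. The sharp logarithm comes from a new maximal inequality for self-convolutions, proved with additive combinatorics.

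## 1 Introduction

A prediction set for a drifting population must be calibrated on data that are already out of date. Barber et al. (2023) showed how to do this with weights on past observations, provided the weights are fixed in advance. Han, Huang and Wang (2024) showed how to learn the weights when they form a rolling window. A window, however, uses only the fact that recent data resemble the present. It does not help when Monday resembles last Monday more than it resembles Sunday, and it lags behind every trend. Han et al. close by asking how seasonality and trend can be exploited while guarding against misspecification. Suitable weights exploit such patterns, so the general question is whether one can do as well as the best weights. This looks unlikely, since $n$ weights must be chosen from $O(n)$ observations.

**Main contributions.** We show that it can be done. Let $F_i$ be the distribution function of the conformity score at time $i$. For independent scores with continuous laws, our prediction set satisfies, with probability at least $1-\delta$,

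$$
\big|\mathbb P(y_t\in\widehat C_t(x_t)\mid\text{past})-(1-\alpha)\big|\lesssim\min_{w}\Big\{\max_{t-7n\le i\le t}\Big\|F_i-\sum_{j=1}^n w_jF_{i-j}\Big\|_\infty+\|w\|_2\sqrt{\log(t/\delta)}\Big\}.
$$

The minimum runs over all probability vectors on $n<t/8$ lags. The logarithm is the one that a union bound over $t$ windows would produce.

- Theorem 3 proves this bound for signed weights and dependent scores. Theorem 5 shows that the logarithm is necessary.
- Theorem 4 deduces simultaneous near-minimaxity over convex drift models, which answers the question of Han et al.
- Theorem 6 gives a polynomial-time online algorithm. It needs no look-back horizon and pays only for the average squared bias. The fixed-time procedure, by contrast, takes exponential time when it searches all weights.

**Related works.** Adaptive windows are analyzed by Mazzetto and Upfal (2023), Han et al. (2024) and Halkiewicz (2026). Online conformal methods control long-run coverage or quantile loss (Gibbs and Candès, 2021; Bhatnagar et al., 2023). Liang, Ren and Chen (2026) obtain minimax training-conditional regret for independent data with few change points or small total variation. A seasonal pattern makes both quantities linear in time. Brock and Nagler (2026) analyze risk minimization with given weights, and Opoku and Banahene (2026) evaluate spectral weights empirically. To our knowledge, no earlier coverage guarantee competes with all weights.

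The closest mathematics concerns adaptive filtering of Gaussian signals (Juditsky and Nemirovski, 2009; Harchaoui et al., 2015, 2018; Ostrovsky et al., 2016; Ostrovskii, 2024). The idea of convolving a filter with itself comes from there. The price of mimicking a general filter in that literature is polynomial in $\sqrt n\|w\|_2$, which is $\sqrt p$ for a season of length $p$. Our price depends instead on the smaller quantity $\|w\|_1$, which equals one for all nonnegative weights.

Our selection rule is that of Goldenshluger and Lepski (2008). The maximal inequality uses Maurey sampling, in the spirit of Croot and Sisask (2010), with theorems of Chang (2002) and Sanders (2012). It is related to union bounds for random Cayley graphs (Green, 2005; Alon and Pham, 2025). The online threshold rule is a form of defensive forecasting (Vovk et al., 2005; Garg et al., 2023; Perdomo and Recht, 2025).

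**Notation.** We write $[n]=\{1,\dots,n\}$, $\tau=1-\alpha$ and $\kappa=\min\{\alpha,1-\alpha\}$. The letter $C$ and the symbols $\lesssim$ and $O(\cdot)$ involve only absolute constants unless stated otherwise. We put $e(y)=\exp(2\pi\mathrm iy)$ and $\tilde a(\theta)=\sum_ja_je(j\theta)$. The $k$-fold convolution of $w$ is $w^{*k}$.

**Outline.** Section 2 states the problem, Section 3 develops the methods, and Section 4 gives their guarantees. Section 5 discusses limitations. The appendices contain the proofs.

## 2 Problem setup

### 2.1 Predictive inference

The data $(x_i,y_i)_{i\le T}$, $T\ge2$, are adapted to a filtration $(\mathcal F_i)$. Before time $i$ the user picks a conformity score $s_i$, such as $|y-\hat\mu_i(x)|$. It may be trained on everything seen so far. Put

$$u_i=s_i(x_i,y_i),\qquad F_i(q)=\mathbb P(u_i\le q\mid\mathcal F_{i-1}).$$

A threshold $\hat q_t$ computed from the past defines the set $\widehat C_t(x)=\{y:s_t(x,y)\le\hat q_t\}$. Its coverage given the past is $F_t(\hat q_t)$, so we aim to control

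$$\mathrm{gap}_t=|F_t(\hat q_t)-\tau|.$$

**Assumption 1 (Continuity and resolution).** Almost surely, every $F_i$ is continuous. There is a deterministic set $\mathcal G$ of at most $N$ real numbers, $N\ge1$, such that almost surely every $F_i$ gives mass at most $1/T$ to each component of $\mathbb R\setminus\mathcal G$.

For independent scores with continuous laws, this always holds with $N=T^2$: take the $j/T$-quantiles of all the $F_i$. Under arbitrary dependence it holds with $N$ polynomial in $T$ if the scores lie in $[0,1]$ and have polynomially bounded conditional densities. A tiny random jitter enforces the density bound. Our algorithms use $N$ but not $\mathcal G$. We impose Assumption 1 throughout and write

$$L=\log(NT/\delta).$$

### 2.2 Weighted quantile estimation

For $\Lambda\ge1$, let

$$\mathbb W_{n,\Lambda}=\Big\{w\in\mathbb R^n:\sum_jw_j=1,\ \|w\|_1\le\Lambda\Big\}.$$

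The case $\Lambda=1$ is the simplex. Larger $\Lambda$ allows the negative weights that extrapolate trends. Each such $w$ has $\|w\|_2^2\ge1/n$. It acts on sequences by $(WX)_i=\sum_jw_jX_{i-j}$.

Let $Y_i(q)=\mathbf 1\{u_i\le q\}$ and $\xi_i=Y_i-F_i$, with $\xi_i=0$ for $i\le0$. The weighted empirical distribution function $(WY)_i$ estimates $F_i$. Its noise has order $\|w\|_2$, and its bias is

$$\Delta_i(w)=\|F_i-(WF)_i\|_\infty .$$

For nonnegative weights, $\Delta_i(w)\le\sum_jw_j\|F_i-F_{i-j}\|_\infty$, which is the type of bias in Barber et al. (2023). The left side can be much smaller because it allows cancellation. For $t>8n$, define

$$\phi(t,n,w)=\max_{t-7n\le i\le t}\Delta_i(w).$$

**Problem 1.** Make $\mathrm{gap}_t$ comparable to $\min_w\{\phi(t,n,w)+\|w\|_2\}$ without knowing the drift.

## 3 Methodology

### 3.1 A bias-variance decomposition for all weights

Weights chosen after seeing the data can overfit completely, for instance by averaging only the small scores. The next theorem says that this cannot happen once the weights are applied four times.

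**Theorem 1 (Self-convolution inequality).** Let $X=(X_0,\dots,X_{4n})$ be a random vector with $\mathbb P(|\langle a,X\rangle|>y\|a\|_2)\le2e^{-y^2/2}$ for every fixed $a$ and $y>0$. With probability at least $1-\delta$,

$$|\langle w^{*4},X\rangle|\lesssim\|w\|_1^3\,\|w\|_2\sqrt{\log(2n/\delta)}\qquad\text{for all }w=(w_1,\dots,w_n)\in\mathbb R^n .$$

*Proof sketch.* Normalize $\|w\|_1=1$. At frequencies where $|\tilde w|\approx\eta$, we may replace $w$ by an unbiased version built from $\eta^{-2}$ sampled lags. To do so we must also describe that set of frequencies. An inverse theorem from additive combinatorics describes it, up to a small error, with $O(\eta^{-5}\log n)$ bits. These frequencies carry $\ell_2$ mass $O(\eta^3\|w\|_2)$ of $w^{*4}$. Their contribution is therefore $O(\eta^{1/2}\|w\|_2\sqrt{\log n})$, which is summable over dyadic $\eta$.

The arithmetic of the integers matters here. In the group $\mathbb F_2^d$ of order $n=2^d$, uniform weights on a subspace satisfy $w^{*4}=w$. There are $2^{\Omega(d^2)}$ subspaces, and Sudakov's inequality shows that $\sqrt{\log n}$ would have to become $\log n$.

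We now estimate $F_t$ by $\widehat F_w=(W^4Y)_t$.

**Theorem 2 (Uniform bias-variance decomposition).** There is an absolute constant $C_0$ with the following property. Put $\psi(w)=C_0\Lambda^3\|w\|_2\sqrt L$. With probability at least $1-\delta$, for all $n,i\le T$, all $\Lambda\ge 1$ and all $w\in\mathbb W_{n,\Lambda}$,

$$\|(W^4\xi)_i\|_\infty\le\psi(w).\tag{1}$$

On this event, $\|\widehat F_w-F_t\|_\infty\le4\Lambda^3\phi(t,n,w)+\psi(w)$ whenever $8n<t\le T$.

### 3.2 Adaptive weighting at a fixed time

For weights $w,v$ with operators $W,V$, let $\widehat F_{w,v}=(W^4V^4Y)_t$. If $w$ has small bias, then applying it in addition to $v$ should change little. This suggests a proxy for the bias.

> **Algorithm 1 (Adaptive weighting).**
> **Input:** past scores, $n<t/8$, $\Lambda$, and a finite nonempty set $\mathcal W\subset\mathbb W_{n,\Lambda}$.
> 1. For $w\in\mathcal W$, compute $\hat\phi(w)=\max_{v\in\mathcal W}\big(\|\widehat F_{w,v}-\widehat F_v\|_\infty-\psi(v)\big)_+$.
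> 2. Choose $\hat w\in\mathcal W$ minimizing $\hat\phi(w)+\psi(w)$.
> 3. Return $\hat q_t=\inf\{q:\widehat F_{\hat w}(q)\ge\tau\}$.

The running time is polynomial in $n$ and $|\mathcal W|$. The penalty does not depend on $\mathcal W$, which may be produced from the same scores by any heuristic. We call $\mathcal W$ *complete* if it is a $1/n$-net of $\mathbb W_{n,\Lambda}$ in $\ell_1$.

### 3.3 Adaptive weighting online

The online method lets regression algorithms bet on the next coverage error. It then picks a threshold at which their bets cancel. Here we take $\delta=T^{-2}$, $M=\lceil\log_2T\rceil$ and $r=M(M+6)$.

**Features.** We use a Fourier transform with smooth windows in the lag. For $b=1,2,4,\dots$, let $S_b$ be a sum of $r$ independent uniform variables on $\{0,\dots,b-1\}$, and let $H_b(j)=\mathbb P(rb+S_b<j)$. Define

$$\chi_0=\mathbf 1_{[r]},\quad m_0=r,\qquad\qquad\chi_b=H_b-H_{2b},\quad m_b=4rb.$$

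Each $\chi_b$ takes values in $[0,1]$ and is supported in $[m_b]$. At scale $n$, keep $b=0$ and those $b$ with $rb<2n$. These $O(M)$ windows sum to one on $[2n]$. For a sequence $y=(y_j)_{j\ge1}$, put

$$z_{b,\theta}(y)=m_b^{-1/2}\sum_j\chi_b(j)\,y_j\,e(j\theta),\qquad\theta\in\{0,1/m_b,\dots,1-1/m_b\}.$$

Split $z=z'+z''$, where $z''$ is $z$ with each coordinate shrunk to modulus at most $B=C\sqrt L$. Thus $z'$ contains only what exceeds the noise level. We identify $\mathbb C$ with $\mathbb R^2$.

**Learners.** There is one learner for each dyadic block of times, of length $n\le T$, and each radius $\rho=C2^{-i}\sqrt nM^2$ with $0\le i\le M$. During its block, the learner runs the regression method of Lemma 6 on $(z',z'')$ with parameters $\rho$ and $\lambda=nM^2$. Its predictions lie in $[-1,1]$, and its initial capital is one.

**Cuts.** At time $t$, a *cut* is a sequence $y_j=Y_{t-j}(q)-\tau$ for some $q$, padded with zeros for $j\ge t$. There are at most $t$ cuts, ordered by $q$. Consecutive cuts are separated by a past score.

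> **Algorithm 2 (Online adaptive weighting).** For $t=1,\dots,T$:
> 1. For a cut $y$, let $S(y)$ be the sum, over active learners, of capital times prediction on $y$.
> 2. If $S\ge0$ at the first cut, select it and set $\hat q_t=-\infty$. Otherwise, if $S\le0$ at the last cut, select it and set $\hat q_t=+\infty$.
> 3. In the remaining case, find by bisection consecutive cuts with $S(y)<0\le S(y')$. Let $\hat q_t$ be the score separating them. Select one of the two at random so that $S$ has mean zero.
> 4. Observe $\zeta_t=\mathbf 1\{u_t\le\hat q_t\}-\tau$. Multiply each active learner's capital by $1+f_t\zeta_t/2$, where $f_t$ is its prediction on the selected cut. Update the learner with that cut and the response $\zeta_t$.

Each round takes $T^2\,\mathrm{polylog}(T)$ arithmetic operations. The random selection at time $t$ is independent of $u_t$ given the past, and is recorded in $\mathcal F_t$.

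## 4 Theoretical analysis

### 4.1 Guarantees at a fixed time

**Theorem 3 (Oracle inequality).** With probability at least $1-\delta$, simultaneously for all $t,n,\Lambda$ and all candidate sets $\mathcal W$, Algorithm 1 satisfies

$$\mathrm{gap}_t\le\|\widehat F_{\hat w}-F_t\|_\infty\lesssim\Lambda^7\min_{w\in\mathcal W}\big\{\phi(t,n,w)+\|w\|_2\sqrt L\big\}.$$

If $\mathcal W$ is complete, the minimum may be taken over all of $\mathbb W_{n,\Lambda}$.

In the following examples $\mathcal W$ is complete, and the algorithm is not told the pattern.

**Example 1 (An unknown season).** Suppose $\|F_i-F_{i-p}\|_\infty\le\varepsilon$ for all $i$ and some $p\le n$. Changes within a season are arbitrary. Uniform weights on the lags $p,2p,\dots,kp$ have $\phi\le k\varepsilon$. With $\Lambda=1$, optimizing over $k$ gives

$$\mathrm{gap}_t\lesssim(\varepsilon L)^{1/3}+\sqrt{pL/n}.$$

Every rolling window can have constant bias here.

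**Example 2 (Incommensurate cycles).** Suppose $F_i=G(i\theta)$, where $\theta\in(\mathbb R/\mathbb Z)^d$ is unknown and $G$ is an unknown Lipschitz map into distribution functions with the supremum norm. By pigeonhole, at least $(n+1)/K^d-1$ lags $j\le n$ have $j\theta$ within $1/K$ of zero in every coordinate. Averaging over them gives $\mathrm{gap}_t\lesssim(L/n)^{1/(d+2)}$. The constant depends on $d$ and the Lipschitz constant.

**Example 3 (A trend and several seasons).** Suppose $F_i$ is the sum of $d$ sequences with unknown periods $p_1,\dots,p_d$ and a trend whose $\beta$-th differences are at most $\varepsilon$ in supremum norm. Let $U_0$ average the last $k\le n/(\beta+d)$ values. Let $U_a$ average over the multiples of $p_a$ up to $n/(\beta+d)$. The weights defined by

$$I-W=(I-U_0)^\beta\prod_{a=1}^d(I-U_a)$$

have $\|w\|_1\le2^{\beta+d}$ and $\phi\le2^dk^\beta\varepsilon$. With $\Lambda=2^{\beta+d}$ we get, up to constants depending on $\beta$ and $d$,

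$$\mathrm{gap}_t\lesssim(\varepsilon L^\beta)^{1/(2\beta+1)}+\sqrt{L\max_ap_a/n}.$$

The common period of the seasons may exceed the length of the data.

These examples illustrate a general fact. Call $\mathcal K\subset\mathbb R^{n+1}$ a *drift model* if it is nonempty, convex, symmetric, and invariant under adding constant vectors. For $\varepsilon>0$, let $\mathcal K_\varepsilon=\mathcal K+[-\varepsilon,\varepsilon]^{n+1}$. Say that the drift *fits at time $i$* if $(F_i(q),\dots,F_{i-n}(q))\in\mathcal K_\varepsilon$ for all $q$.

Let $R(\mathcal K,\varepsilon)$ be the minimax value of $\mathbb E\,\mathrm{gap}_t$ over independent continuous scores that fit at time $t$. Here the threshold may use the last $n$ scores together with $\mathcal K$ and $\varepsilon$.

**Theorem 4 (Simultaneous minimaxity).** Run Algorithm 1 with a complete candidate set. On the event of Theorem 3,

$$\mathrm{gap}_t\lesssim\kappa^{-1}\Lambda^7\,R(\mathcal K,\varepsilon)\sqrt L$$

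for every $(\mathcal K,\varepsilon)$ that fits at times $t-7n,\dots,t$ and satisfies $R(\mathcal K,\varepsilon)\le\kappa\Lambda\varepsilon/27$.

The last condition says that someone who knows the model can tolerate violations of size $\varepsilon$ at cost $O(\varepsilon)$. Any model that can be used safely in this sense can therefore be used without knowing it.

The next theorem shows that the logarithm, a polynomial dependence on $\Lambda$, and the choice of a horizon $n$ are all unavoidable.

**Theorem 5 (Lower bounds).** Consider any threshold rule based on past scores. All laws below have independent continuous scores, and $c>0$ is absolute.

(a) For large $n$ and $t=8n+1$, there are a law and $w\in\mathbb W_{n,1}$ with $\phi(t,n,w)=0$ such that $\mathrm{gap}_t\ge c\kappa\|w\|_2\sqrt{\log n}$ with probability at least $1/3$.

(b) For large $n$, $t=8n+1$ and $2\le\Lambda\le n^{1/5}$, there are a law and $w\in\mathbb W_{n,\Lambda}$ with $\phi(t,n,w)=0$ such that $\mathrm{gap}_t\ge c\kappa\Lambda\|w\|_2$ with probability at least $1/3$.

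(c) For $k\ge1$ and $t>8k(8k+1)$, there are a law, a horizon $n\in\{k,k(8k+1)\}$ and $w\in\mathbb W_{n,1}$ with $\phi(t,n,w)=0$ and $\|w\|_2=k^{-1/2}$ such that $\mathrm{gap}_t\ge\kappa/3$ with probability at least $1/2$.

In (c), the shorter horizon uses a plain rolling window. So at a single time, no rule can both exploit long seasons and retain the window guarantee of Han et al. This conflict disappears once errors are summed over time.

### 4.2 Guarantees online

**Theorem 6 (Oracle inequality on every interval).** Let $w\in\mathbb R^k$ be any fixed weights summing to one, and put $\ell=2k(M+9)$. For all $\ell+k<t_1\le t_2\le T$, Algorithm 2 satisfies

$$\mathbb E\sum_{t=t_1}^{t_2}\mathrm{gap}_t^2\lesssim\|w\|_1^2\Big\{\mathbb E\sum_{i=t_1-\ell}^{t_2}\Delta_i(w)^2+(t_2-t_1+k)\,\|w\|_2^2\log^4(NT)\Big\}.$$

Ordinary regression on $k$ lags would pay for $k$ parameters. Over an interval of length $O(k)$, Theorem 6 pays for only $k\|w\|_2^2$ of them, which can be as small as one.

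**Example 4 (Seasons that change).** Let the scores be independent, and suppose $[T]$ splits into $S$ segments. Suppose each segment has its own period $p'\le p$, with $\|F_i-F_j\|_\infty\le\varepsilon$ whenever $i\equiv j\pmod{p'}$ within the segment.

Discard the first $O(pM)$ rounds of each segment and cut the rest into pieces of doubling length. On a piece starting $m$ rounds into the segment, use uniform weights on the multiples of $p'$ up to $k\asymp m/M$. Theorem 6 gives $\mathbb E\sum_t\mathrm{gap}_t^2\lesssim\varepsilon^2T+Sp\log^6T$, and hence

$$\mathbb E\sum_{t\le T}\mathrm{gap}_t\lesssim\varepsilon T+\sqrt{SpT}\log^3T.$$

For $p=1$ this recovers, up to logarithms, the rates of Liang et al. (2026). They are $\sqrt{ST}$ for change points and $\sqrt T+V^{1/3}T^{2/3}$ for cumulative variation $V$; for the latter, take $S\le1+V/\varepsilon$. For $p>1$, the bound can be sublinear even when the distribution jumps at every step.

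## 5 Discussions

Rolling windows are a tiny subfamily of all weights, yet adapting to all weights costs only a logarithm. Several limitations remain. The constant $C_0$ comes from Sanders' theorem and is presumably very large, and we report no experiments. We do not claim that the powers $\Lambda^7$ and $\log^4(NT)$ are optimal. Unlike Han et al., we do not track the improvement available for small $\alpha$ or for batches of varying size. The main open problem is computational: can the fixed-time guarantee over all weights be attained in polynomial time?

## Appendix A. Proofs

### A.1 Proof of Theorem 1

Let $\Theta=\{j/(4n+1):0\le j\le4n\}\subset\mathbb R/\mathbb Z$, with uniform probability measure $\nu$. By homogeneity, assume $\|w\|_1=1$ and put $\sigma=\|w\|_2$.

Let $\eta_s=2^{-s}$, and let $s^*$ be the first $s\ge1$ with $\eta_s\le\sigma$. For $s<s^*$, let $R_s$ be the set from Lemma 3 with $\eta=\eta_s$. Put $R_{s^*}=\Theta$. The cells $C_s=R_s\setminus\bigcup_{s'<s}R_{s'}$ partition $\Theta$ and have two properties:

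- $\nu(C_s)\le5\sigma^2/\eta_s^2$.
- $|\tilde w|\le2\eta_s$ on $C_s$ outside a set of measure at most $2(2\eta_s)^8\sigma^2$.

The second follows from Lemma 3 for $R_{s-1}$. It is trivial for $s=1$.

A *sample of $w$* is the random vector equal to $\operatorname{sign}(w_j)$ times the $j$-th unit vector with probability $|w_j|$. Let $v_1,\dots,v_4$ be independent averages of $\eta_s^{-2}$ samples each. Then $\mathbb E\tilde v_i=\tilde w$ and $\mathbb E|\tilde v_i|^2\le|\tilde w|^2+\eta_s^2$.

Let $a_s$ be the real part of the vector on $\{0,\dots,4n\}$ whose Fourier transform on $\Theta$ is $\mathbf 1_{C_s}\tilde v_1\tilde v_2\tilde v_3\tilde v_4$. The support of $w^{*4}$ lies in this range, so

$$w^{*4}=\sum_{s\le s^*}\mathbb E\,a_s,\qquad\mathbb E\|a_s\|_2^2\le\int_{C_s}(|\tilde w|^2+\eta_s^2)^4\,d\nu\lesssim\eta_s^6\sigma^2 .$$

These expectations are over the auxiliary samples only.

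The vector $a_s$ is determined by $R_1,\dots,R_s$ and $4\eta_s^{-2}$ samples. It therefore belongs to a set $\mathcal A_s$, not depending on $w$, with $\log|\mathcal A_s|\lesssim\eta_s^{-5}\log(2n)$. Take a union bound over each $\mathcal A_s$ with failure probability $2^{-s}\delta$. With probability at least $1-\delta$,

$$|\langle a,X\rangle|\lesssim\|a\|_2\,\eta_s^{-5/2}\sqrt{\log(2n/\delta)}\qquad\text{for all }s\ge1,\ a\in\mathcal A_s .$$

On this event, $|\langle w^{*4},X\rangle|\lesssim\sigma\sqrt{\log(2n/\delta)}\sum_s\eta_s^{1/2}$, and the sum converges. ∎

### A.2 Proof of Theorem 2

Pad all weights with zeros to length $T$. For $i\le T$ and $g\in\mathcal G$, the vector $(\xi_{i-j}(g))_{0\le j\le4T}$ satisfies the hypothesis of Theorem 1, by Azuma's inequality. A union bound over $(i,g)$ proves (1) at the grid points. Lemma 4, Cauchy–Schwarz and $\|w^{*4}\|_2\le\|w\|_1^3\|w\|_2$ extend it to every threshold.

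Since $I-W^4=(I+W+W^2+W^3)(I-W)$, we also have

$$\max_{t-4n\le i\le t}\|((I-W^4)F)_i\|_\infty\le b(w):=4\Lambda^3\phi(t,n,w).\tag{2}$$

Combining (1) and (2) at time $t$ proves the last claim. ∎

### A.3 Proof of Theorem 3

Work on the event (1). For $w,v\in\mathcal W$,

$$\widehat F_{w,v}-\widehat F_v=(V^4(W^4-I)F)_t+(V^4W^4\xi)_t-(V^4\xi)_t .$$

By (1) and (2), its norm is at most $\Lambda^4(b(w)+\psi(w))+\psi(v)$. Hence $\hat\phi(w)\le\Lambda^4(b(w)+\psi(w))$.

Convolutions commute, so $\widehat F_{w,\hat w}=\widehat F_{\hat w,w}$. The definitions of $\hat\phi$ and $\hat w$ give

$$\|\widehat F_{\hat w}-\widehat F_w\|_\infty\le\hat\phi(w)+\psi(\hat w)+\hat\phi(\hat w)+\psi(w)\le2\big(\hat\phi(w)+\psi(w)\big).$$

Together with Theorem 2, this yields $\|\widehat F_{\hat w}-F_t\|_\infty\le5\Lambda^4(b(w)+\psi(w))$.

The function $\widehat F_{\hat w}$ is a right-continuous step function running from $0$ to $1$. It is at least $\tau$ at $\hat q_t$ and less than $\tau$ to the left of $\hat q_t$. Continuity of $F_t$ therefore gives $\mathrm{gap}_t\le\|\widehat F_{\hat w}-F_t\|_\infty$.

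Finally, moving $w$ by $1/n$ in $\ell_1$ changes $\phi$ and $\|w\|_2$ by at most $1/n\le\|w\|_2$. This proves the claim for complete sets. ∎

### A.4 Proof of Theorem 4

We use the duality between affine estimators and moduli of continuity (Donoho, 1994). Write $R=R(\mathcal K,\varepsilon)$. If $R\ge\kappa/27$, the claim is trivial, so assume otherwise. For $d=(d_0,\dots,d_n)$, put $d^-=(d_1,\dots,d_n)$ and

$$\omega=\sup\{d_0:d\in\mathcal K_\varepsilon,\ \|d^-\|_2\le1\}.$$

For $0<h<\min\{\omega,1\}$, some feasible $d$ has $d_0=h$. In the notation of Lemma 5, the laws $F_{t-j}=G_{d_j/3}$ fit at time $t$, and so do the uniform laws. Since $e^{1/9}\le5/4$, the lemma gives $R\ge\kappa h/27$. Consequently $\omega\le27R/\kappa\le\Lambda\varepsilon$.

Let $P$ be the gauge of $\mathcal K_\varepsilon$. It is a seminorm that vanishes on constant vectors. By scaling, $|d_0|\le\omega(P(d)+\|d^-\|_2)$ for every $d$.

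Use Hahn–Banach to extend the functional $(d,d^-)\mapsto d_0$ to $\mathbb R^{n+1}\times\mathbb R^n$, dominated by the seminorm $(d,y)\mapsto\omega(P(d)+\|y\|_2)$. Its second component is a vector $w$ satisfying

$$\|w\|_2\le\omega,\qquad|d_0-\langle w,d^-\rangle|\le\omega P(d)\quad\text{for all }d.$$

Constant vectors $d$ show that $\sum_jw_j=1$. The cube $[-\varepsilon,\varepsilon]^{n+1}$ shows that $\|w\|_1\le\omega/\varepsilon\le\Lambda$. The fitting hypothesis gives $\phi(t,n,w)\le\omega$. Now apply Theorem 3. ∎

### A.5 Proof of Theorem 5

We use Lemma 5. The uniform law has $\phi=0$ for all weights summing to one.

**(a)** Let $P=\lceil\sqrt{8n}\rceil$ and $h^2=(\log P)/(2P)$. Draw a prime $p\in(P,2P]$ uniformly, and set $d_j=h\mathbf 1\{p\mid j\}$ for $0\le j\le8n$. Distinct primes in this range have no common multiple in $[8n]$, and there are $\gtrsim P/\log P$ of them. Hence

$$\mathbb E\exp\Big(\sum_{j\ge1}d_jd_j'\Big)\le1+O\Big(\frac{\log P}{P}\,e^{h^2P}\Big)\to1 .$$

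Uniform weights on the multiples of $p$ in $[n]$ have $\phi=0$ and $\|w\|_2^2\asymp1/P$. Thus $h\asymp\|w\|_2\sqrt{\log n}$.

**(b)** We use sparse spectra, as in the filtering lower bound of Harchaoui et al. (2015). Let $s=\lfloor(\Lambda^2-1)/2\rfloor$. Draw a uniform $s$-subset $A$ of $[\lfloor(n-1)/2\rfloor]$, and put

$$d_j=\frac1{2\sqrt n}\sum_{a\in A}\cos\frac{2\pi aj}n,\qquad w_j=\frac1n\Big(1+2\sum_{a\in A}\cos\frac{2\pi aj}n\Big).$$

These weights reproduce constants and the chosen sinusoids, so $\phi=0$. Moreover $\|w\|_2^2=(2s+1)/n$ and $\|w\|_1\le\sqrt{2s+1}\le\Lambda$.

By orthogonality, $\sum_{j=1}^{8n}d_jd_j'=|A\cap A'|$. Comparison with sampling with replacement (Hoeffding, 1963, Theorem 4) gives $\mathbb Ee^{|A\cap A'|}\le\exp(O(s^2/n))\to1$. Finally, $d_0=s/(2\sqrt n)\asymp\Lambda\|w\|_2$.

**(c)** Put $p=8k+1$. Under the first law, $F_i=G_1$ when $i\equiv t\pmod p$ and $F_i=G_0$ otherwise. Uniform weights on $p,2p,\dots,kp$ have $\phi(t,kp,w)=0$.

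The second law differs only in having $F_t=G_0$. Under it, uniform weights on $[k]$ have $\phi(t,k,w)=0$. The past has the same distribution under both laws. By (5) below, every threshold has gap at least $\kappa/3$ under one of them. ∎

### A.6 Proof of Theorem 6

Put $\Lambda=\|w\|_1$ and $\sigma=\|w\|_2$. The claim is trivial if $\sigma>1$, so assume $\sigma\le1$. Pad $w$ to length $n$, the power of two in $[k,2k)$. Recall that $n\sigma^2\ge1$ and $M\lesssim L\asymp\log(NT)$.

Cover $[t_1,t_2]$ by dyadic blocks of length $n$, truncating the last one at $t_2$. Fix one such block $J$. Consider its learner with $\sigma^2\le2^{-i}<2\sigma^2$, whose predictions we denote by $f_t$.

**Step 1: the learner cannot profit.** In round $t$, the total capital changes by $\zeta_tS/2$. This is nonpositive in Step 2 of the algorithm, because $\zeta_t=-\tau$ when $\hat q_t=-\infty$ and $\zeta_t=\alpha$ when $\hat q_t=+\infty$. It has mean zero in Step 3, because the two cuts share the same threshold.

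The total capital is thus a supermartingale, and its initial value is polynomial in $T$. Use Jensen's inequality and the bound $\log(1+f\zeta/2)\ge(2f\zeta-f^2)/4$ for $|f|,|\zeta|\le1$. This gives

$$\mathbb E\sum_{t\in J}\big[\zeta_t^2-(\zeta_t-f_t)^2\big]\lesssim M.\tag{3}$$

**Step 2: a comparator.** Let $v=w*w$ and $\beta_{b,\theta}=m_b^{-1/2}\sum_{j\le m_b}v_je(j\theta)$. The windows sum to one on the support of $v$. So Parseval's identity gives $\langle\beta,z(y)\rangle=\sum_jv_jy_j$. Call this value $g_t$ when $y$ is the selected cut.

Parseval also gives $\|\beta\|_2^2\lesssim M\Lambda^2\sigma^2$. Next, we have $v_j=\int_0^1\tilde w(\omega)^2e(-j\omega)\,d\omega$ and $\int_0^1|\tilde w|^2=\sigma^2$. The Dirichlet kernel satisfies $\sum_\theta|\sum_{j\le m_b}e(j(\theta-\omega))|\lesssim m_b\log(2m_b)$. Therefore

$$\|\beta\|_1\lesssim\sigma^2\sum_b\sqrt{m_b}\log(2m_b)\lesssim\sigma^2\sqrt nM^2,$$

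and $\|\beta\|_1\le\rho$ if the constant in $\rho$ is large enough. Lemma 6 yields

$$\sum_{t\in J}(\zeta_t-f_t)^2\le\sum_{t\in J}(\zeta_t-g_t)^2+4D+C\Lambda^2n\sigma^2L^4,\tag{4}$$

where $D=\log\det(I+\lambda^{-1}\sum_{t\in J}z_t'z_t'^\top)$.

**Step 3: the determinant.** Write the selected cut as the signal $x_j=F_{t-j}(\hat q_t)-\tau$ plus noise. The noise is $\xi_{t-j}(\hat q_t)$ or its left limit.

Apply Azuma's inequality, a union bound over features, times and grid points, and Lemma 4. With probability $1-O(T^{-2})$, every feature of the noise has modulus at most $B$, at all times and thresholds. On this event, $|z'_{t,b,\theta}|\le|z_{b,\theta}(x)|$.

The residuals of $x$ in Lemma 7 satisfy $|\varrho_j|\le\Delta_{t-j}(w)$. The exceptional set $\mathcal E$ in that lemma depends only on $w$, so it is the same for every threshold.

By Hadamard's inequality, $D$ is at most the sum, over real coordinates $c$, of $\log(1+\lambda^{-1}\sum_tz_{t,c}'^2)$. Each term is $O(M)$. Use this bound on $\mathcal E$, and use $\log(1+y)\le y$ and Lemma 7 off $\mathcal E$. We obtain

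$$\mathbb ED\lesssim n\sigma^2M^4+\frac1M\,\mathbb E\sum_{i\in J^+}\Delta_i(w)^2,$$

where $J^+$ extends $J$ to the left by $(M+7)n$. The bad event contributes at most $O(T^{-2}(n+r)M)$, which is absorbed.

**Step 4: conclusion.** Let $\mu_t=F_t(\hat q_t)-\tau$. It is the conditional mean of $\zeta_t$ given the past and the selected cut. Hence

$$\mathbb E\big[\zeta_t^2-(\zeta_t-g_t)^2\big]=\mathbb E\big[\mu_t^2-(\mu_t-g_t)^2\big].$$

Combining (3) and (4) gives

$$\mathbb E\sum_{t\in J}\mathrm{gap}_t^2\le\mathbb E\sum_{t\in J}(\mu_t-g_t)^2+4\,\mathbb ED+C\Lambda^2n\sigma^2L^4 .$$

Since $F_t$ is continuous,

$$|\mu_t-g_t|\le\|F_t-(W^2Y)_t\|_\infty\le\Delta_t(w)+\sum_j|w_j|\Delta_{t-j}(w)+\|(W^2\xi)_t\|_\infty .$$

The last term has second moment $O(\Lambda^2\sigma^2L)$. This follows from Azuma's inequality and Lemma 4, using the deterministic bound $\sqrt T\|v\|_2$ on the bad event.

Now sum over the blocks and apply Young's inequality to the middle term. Each time belongs to $O(M)$ of the sets $J^+$, and these sets start after $t_1-\ell$. There are at most $(t_2-t_1)/n+2$ blocks. The theorem follows. ∎

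## Appendix B. Technical lemmas

We use $\Theta$ and $\nu$ from Section A.1. For a finite set $D\subset\mathbb Z$, let $E(D)$ count the solutions of $j_1+j_2=j_3+j_4$ in $D$. A *progression of rank $d$* is a set $\{x_0+\sum_{i\le d}l_ix_i:0\le l_i\le L_i\}$ with integer parameters.

We rely on three published results for finite nonempty sets of integers.

- **Balog–Szemerédi–Gowers** (see Reiher and Schoen, 2023, Theorem 1.1). If $E(D)\ge|D|^3/K$, then some $A\subset D$ has $|A|\gtrsim|D|/K$ and $|A-A|\lesssim K^4|A|$.
- **Plünnecke–Ruzsa** (see Tao and Vu, 2006, Chapter 6). If $|A-A|\le K|A|$, then $|3A-2A|\le K^5|A|$.
- **Sanders** (2012, Theorem 1.1, with $S=-A$). If $|A-A|\le K|A|$, then $2A-2A$ contains a progression of rank $O(\log^62K)$ and size at least $\exp(-O(\log^72K))|A|$.

**Lemma 1 (Inverse theorem).** Let $D\subset[n]$ be nonempty with $E(D)\ge|D|^3/K$, where $K\ge2$, and put $h=C\log^7(2K)$. There is a progression $Q$ of rank at most $h$ and diameter at most $4n$, with parameters bounded by $5n$, such that

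$$|D\cap Q|\ge e^{-h}\max\{|D|,|Q|\}.$$

*Proof.* Take $A$ from the first result and a progression $P\subset2A-2A\subset[-2n,2n]$ from the third. The second gives $|A-P|\le K^C|A|$. Since $\sum_{x\in A-P}|A\cap(x+P)|=|A||P|$, some translate $Q=x+P$ contains at least $K^{-C}|P|$ points of $A$. Also $|P|\ge\exp(-O(\log^72K))|D|$. After deleting trivial generators, the bounds on the parameters follow from $Q\subset[-4n,5n]$ and its diameter. ∎

The next lemma is a local form of the lemma of Chang (2002); compare Sanders (2012, Section 6).

**Lemma 2 (Covering a spectrum).** Let $Q\subset\mathbb Z$ be nonempty with diameter at most $4n$. Let $D\subset Q$ have $|D|\ge e^{-h}|Q|$, and let $g$ be a complex sequence supported on $D$ with $|g|\le1$. For $0<\beta\le1$, put

$$k=\lceil8(h+3)/\beta^2\rceil,\qquad Z=\{\theta\in\Theta:|\tilde{\mathbf 1}_Q(\theta)|\ge2^{-k}|Q|\}.$$

There are fewer than $k$ frequencies $\theta_i\in\Theta$ such that

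$$\{\theta\in\Theta:|\tilde g(\theta)|\ge\beta|D|\}\subset U:=Z+\Big\{\sum_i\epsilon_i\theta_i:\epsilon_i\in\{-1,0,1\}\Big\}.$$

Moreover, $\nu(U)\le12^k/|Q|$.

*Proof.* Parseval's identity gives $\nu(Z)\le4^k/|Q|$, which implies the last claim.

Greedily choose frequencies with $|\tilde g(\theta_i)|\ge\beta|D|$ that are not yet covered, and suppose this continues for $k$ steps. Since $Z=-Z$, no nontrivial sum $\sum_i\epsilon_i\theta_i$ lies in $Z$.

Choose unimodular $c_i$ with $c_i\tilde g(\theta_i)\ge0$, and let $X(j)=\sum_ic_ie(j\theta_i)$. Then $|X|$ has average at least $k\beta$ on $D$.

For $|y|\le1$ we have $e^{\lambda y}\le e^{\lambda^2/2}(1+y\tanh\lambda)$. Apply this to each summand of $\operatorname{Re}(\iota X)$, where $\iota^4=1$, and expand the product into exponentials. The constant term is one. The other coefficients have total modulus at most $2^k$, and their frequencies lie outside $Z$. So $\exp(\lambda\operatorname{Re}(\iota X))$ has average at most $2e^{k\lambda^2/2}$ on $Q$.

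Since $|X|/2\le\max_\iota\operatorname{Re}(\iota X)$, Jensen's inequality gives $e^{\lambda k\beta/2}\le8e^he^{k\lambda^2/2}$. Taking $\lambda=\beta/2$ yields $k\beta^2/8\le h+\log8$, a contradiction. ∎

**Lemma 3 (Containers for the large spectrum).** For $0<\eta\le1/2$, there is a family $\mathcal R$ of subsets of $\Theta$, with $\log|\mathcal R|\lesssim\eta^{-5}\log(2n)$, that has the following property. For every $w\in\mathbb R^n$ with $\|w\|_1=1$ and $\|w\|_2=\sigma$, some $R\in\mathcal R$ satisfies

$$\nu(R)\le5\sigma^2/\eta^2,\qquad\nu(\{|\tilde w|\ge\eta\}\setminus R)\le2\eta^8\sigma^2 .$$

*Proof.* We construct $R$ by a fixed rule from $O(\eta^{-5})$ integers of size $O(n)$. This gives the bound on $|\mathcal R|$.

*Capturing a fraction.* Let $\Gamma\subset\{|\tilde w|\ge\eta\}$ have measure $\gamma\ge\eta^8\sigma^2$. Define

$$f_j=\frac1\gamma\int_\Gamma\frac{\overline{\tilde w(\theta)}}{|\tilde w(\theta)|}\,e(j\theta)\,d\nu(\theta),\qquad D=\{j\in[n]:|f_j|\ge\eta/2\}.$$

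Then $|f_j|\le1$ and $\sum_jw_jf_j\ge\eta$. It follows that $\sum_{j\in D}|w_j|\ge\eta/2$, and so $|D|\ge\eta^2/(4\sigma^2)$.

For $D'\subset D$, let $g_{D'}$ equal $\bar f_j/|f_j|$ on $D'$ and zero elsewhere. The definition of $f$ gives

$$\frac1\gamma\int_\Gamma|\tilde g_{D'}|\,d\nu\ge\sum_{j\in D'}|f_j|\ge\frac\eta2|D'|.\tag{$*$}$$

Take $D'=D$ and apply Jensen's inequality:

$$E(D)\ge\int|\tilde g_D|^4\,d\nu\ge\gamma\,(\eta|D|/2)^4\ge\eta^{14}|D|^3/64 .$$

Lemma 1 now supplies a progression $Q$, with $h=O(\log^7(1/\eta))$.

Next take $D'=D\cap Q$ in $(*)$. Since $|\tilde g_{D'}|\le|D'|$, we have $|\tilde g_{D'}|\ge\eta|D'|/4$ on at least an $\eta/4$ fraction of $\Gamma$. Lemma 2, with $\beta=\eta/4$, covers this fraction by a set described by $O(h\eta^{-2})$ integers. Because $|Q|\ge e^{-h}\eta^2/(4\sigma^2)$, that set has measure at most $\sigma^2\exp(O(h\eta^{-2}))$.

*Iterating.* Start from $\Gamma=\{|\tilde w|\ge\eta\}$, which has measure at most $\sigma^2/\eta^2$. Repeatedly remove the covered part. After $O(\eta^{-1}\log(1/\eta))$ steps, the remainder has measure less than $\eta^8\sigma^2$. The union $U$ of the covering sets is described by $O(h\eta^{-4})$ integers, and $\nu(U)\le\sigma^2\exp(O(h\eta^{-2}))$.

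*Trimming.* Let $v$ be the average of $k$ samples of $w$, as in Section A.1. Hoeffding's inequality gives

$$\mathbb P\big(|\tilde v(\theta)-\tilde w(\theta)|>\eta/4\big)\le4e^{-k\eta^2/64}.$$

For a suitable $k=O(h\eta^{-4})$, some realization therefore satisfies $|\tilde v-\tilde w|\le\eta/4$ on $U$ outside a set of measure at most $\eta^8\sigma^2$.

Put $R=\{\theta\in U:|\tilde v(\theta)|\ge3\eta/4\}$. Apart from that small set, $R$ contains $U\cap\{|\tilde w|\ge\eta\}$ and lies within $\{|\tilde w|\ge\eta/2\}$. Both inequalities follow. The total description has $O(h\eta^{-4})=O(\eta^{-5})$ integers. ∎

**Lemma 4 (Discretization).** Let $\underline q$ be the largest point of $\mathcal G\cup\{-\infty\}$ not exceeding $q$. With probability at least $1-\delta/2$,

$$\sum_{i\le T}(\xi_i(q)-\xi_i(\underline q))^2\lesssim L\qquad\text{for all }q.$$

*Proof.* Let $Z$ count the scores in a given component of $\mathbb R\setminus\mathcal G$. The conditional probabilities of landing there sum to at most one, so $\mathbb Ee^Z\le e^{e-1}$. By Markov's inequality, all of the at most $N+1$ counts are $O(L)$ with the stated probability. For $q$ in that component, the sum is at most $2Z+2T\cdot T^{-2}$. ∎

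**Lemma 5 (Testing).** For $|a|\le1$, let $G_a(q)=q+a\min\{q,1-q\}$ on $[0,1]$. Let $d=(d_j)_{j\ge0}$ be a random finite sequence with $|d_j|\le1$ and constant $d_0=h>0$. Suppose that

$$\mathbb E\exp\Big(\sum_{j\ge1}d_jd_j'\Big)\le5/4$$

for an independent copy $d'$. Then every threshold rule has $\mathrm{gap}_t\ge\kappa h/3$ with probability at least $1/3$, either under independent uniform scores or under independent scores with $F_{t-j}=G_{d_j}$ for some realization of $d$.

*Proof.* Thresholds may be clipped to $[0,1]$. Since $\min\{q,1-q\}\ge\kappa-|q-\tau|$, we have $|G_h(q)-\tau|\ge\kappa h-2|q-\tau|$. Hence

$$\max\{|G_0(q)-\tau|,\ |G_h(q)-\tau|\}\ge\kappa h/3.\tag{5}$$

The densities of $G_a$ and $G_{a'}$ have inner product $1+aa'$. So the mixture law of the past has chi-square divergence at most $1/4$ from the uniform law, and total variation distance at most $1/4$. By (5), the two error probabilities sum to at least $3/4$. ∎

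The next method combines online ridge regression (Vovk, 2001; Azoury and Warmuth, 2001) with the Prod algorithm (Cesa-Bianchi et al., 2007).

**Lemma 6 (Regression with large and small features).** Fix $\lambda,\rho,B>0$. In each of at most $n$ rounds, a learner sees $a_t,b_t\in\mathbb R^p$ with $\|b_t\|_\infty\le B$. It predicts $f_t\in[-1,1]$ and then sees $\zeta_t\in[-1,1]$. There is a polynomial-time learner such that, after any number of rounds and for all $\|\beta\|_1\le\rho$,

$$
\begin{aligned}
\sum_t(\zeta_t-f_t)^2\le{}&\sum_t(\zeta_t-\langle\beta,a_t+b_t\rangle)^2+\lambda\|\beta\|_2^2\\
&+4\log\det\Big(I+\frac1\lambda\sum_ta_ta_t^\top\Big)+C\rho B\sqrt n\log(2p).
\end{aligned}
$$

*Proof.* Let $\mathbf A,\mathbf B$ have rows $a_t,b_t$. Let $\mathbf Q$ be the inverse of the lower Cholesky factor of $I+\mathbf A\mathbf A^\top/\lambda$. Its $t$-th row depends only on $a_1,\dots,a_t$, and

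$$\|\mathbf Qx\|_2^2=\min_\gamma\{\|x-\mathbf A\gamma\|_2^2+\lambda\|\gamma\|_2^2\}\le\|x\|_2^2 .$$

Its diagonal entries $d_t$ lie in $(0,1]$, and $\sum_t\log d_t^{-2}$ equals the log-determinant in the statement.

The affine function $h_t(\beta)=\zeta_t-d_t^{-1}(\mathbf Q(\zeta-\mathbf B\beta))_t$ does not involve $\zeta_t$. Let $H(x)=x^2$ for $|x|\le2$ and $H(x)=4|x|-4$ otherwise. Define the convex loss $\ell_t(\beta)=d_t^2H(\zeta_t-h_t(\beta))$. Its $i$-th partial derivative is at most $4|(\mathbf Q\mathbf B)_{ti}|$ in modulus, and $\sum_t(\mathbf Q\mathbf B)_{ti}^2\le nB^2$.

Keep weights, initially equal, on the $2p$ vertices of the $\ell_1$ ball of radius $\rho$. Let $\beta_t$ be their weighted average, and let $f_t$ be $h_t(\beta_t)$ clipped to $[-1,1]$. After round $t$, multiply the weight of each vertex $v$ by $1+x_{t,v}$, where

$$x_{t,v}=-\frac{\langle v,\nabla\ell_t(\beta_t)\rangle}{8\rho B\sqrt n}.$$

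Then $\sum_tx_{t,v}^2\le1/4$. Compare the logarithms of the total weight and of each single weight, using $x-x^2\le\log(1+x)\le x$ for $|x|\le1/2$. By convexity, this gives

$$\sum_t\ell_t(\beta_t)\le\sum_t\ell_t(\beta)+8\rho B\sqrt n\,(\log(2p)+1).$$

Since $H(x)\le x^2$,

$$\sum_t\ell_t(\beta)\le\|\mathbf Q(\zeta-\mathbf B\beta)\|_2^2\le\|\zeta-(\mathbf A+\mathbf B)\beta\|_2^2+\lambda\|\beta\|_2^2 .$$

Finally, $(\zeta_t-f_t)^2\le\min\{4,H(\zeta_t-h_t(\beta_t))\}$. Hence $(\zeta_t-f_t)^2\le\ell_t(\beta_t)+4(1-d_t^2)\le\ell_t(\beta_t)+4\log d_t^{-2}$. Summing over $t$ finishes the proof. ∎

**Lemma 7 (Predictable signals have few large features).** Let $w\in\mathbb R^n$ sum to one, with $\|w\|_2=\sigma\le1$ and $(M+8)n<T$. There is a set $\mathcal E$ of $O(M^3n\sigma^2)$ feature indices with the following property. For every real sequence $x$ with $|x_j|\le1$, putting $\varrho_j=x_j-\sum_iw_ix_{j+i}$,

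$$\sum_{(b,\theta)\notin\mathcal E}|z_{b,\theta}(x)|^2\lesssim M\Big(1+\sum_{j\le(M+7)n}\varrho_j^2\Big).$$

*Proof.* Let $\Omega=\{\omega\in\mathbb R/\mathbb Z:|\tilde w(\omega)|>1/2\}$. Let $\mathcal E$ consist of all indices with $b=0$, together with those for which $\theta$ is within $1/b$ of $\Omega$.

The large sieve (Montgomery and Vaughan, 1973) states that $\sum_i|\tilde w(\omega_i)|^2\le2n\sigma^2$ for $1/n$-separated points $\omega_i$. A maximal such subset of $\Omega$ therefore has at most $8n\sigma^2$ points. Since $b\le n$, each point accounts for at most $16r+1$ indices per window. This gives the bound on $|\mathcal E|$.

Let $(Vx)_j=\sum_iw_ix_{j+i}$. Set $\varrho$ to zero outside $[(M+7)n]$ and $x$ to zero outside $[(M+8)n]$, and define on $\mathbb Z$

$$X=\sum_{i<M}V^i\varrho+V^Mx.$$

By telescoping, $X=x$ on $[8n]$, which contains the support of every window with $b\ge1$. Split $X=X'+X''$, where the Fourier transforms are supported off $\Omega$ and on $\Omega$, respectively.

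Off $\Omega$, the multiplier of $V$ has modulus at most $1/2$. So

$$\|X'\|_2\le2\|\varrho\|_2+2^{-M}\sqrt T\le2\|\varrho\|_2+1.$$

By Parseval's identity, $X'$ contributes at most $\|X'\|_2^2$ in each of the $O(M)$ windows.

For $X''$, the bound $\|w\|_1\le T$ gives $\sup|\tilde X|\le T^{M+3}$. The first difference of $\chi_b$ is the difference of shifted laws of $S_b$ and $S_{2b}$. At distance at least $1/b$ from the integers, each of these laws has Fourier transform at most $2^{-r}$ in modulus, and $|1-e(\cdot)|\ge4/b$. Hence $|\tilde\chi_b|\le b2^{-r}\le T^{-M-5}$ there. For $(b,\theta)\notin\mathcal E$, it follows that

$$|z_{b,\theta}(X'')|\le\int_\Omega|\tilde\chi_b(\theta-\omega)|\,|\tilde X(\omega)|\,d\omega\le T^{-2}.$$

There are $O(T)$ such indices, so $X''$ contributes $O(1)$. ∎
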